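# Isolation on surfaces by walking around a spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datta, Kulkarni, Tewari and Vinodchandran placed bipartite perfect matching on surfaces of bounded genus in SPL. Their main theorem constructs, in logarithmic space, polynomially bounded weights under which every cycle has nonzero circulation. We give a short elementary proof. We walk once around a spanning tree, number the ends of the remaining edges, and read the weights off this numbering by a single formula. Correctness follows from Euler's formula and a parity count. The proof uses no homology, dual graph, polygonal schema or planar weight function.

## 1. Introduction

### The theorems

Throughout, the genus $g$ is a fixed constant, and cycles are simple. An embedding in an orientable surface is given by its *rotation system*, the cyclic order of the half-edges at each vertex. For a non-orientable surface, each edge also carries a sign [MT]. Embeddings need not be cellular.

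A *skew-symmetric* weight function $w$ assigns opposite integers to the two directions of each edge. For a cycle $C$ with a chosen direction, $w(C)$ is the sum of the weights along $C$.

**Theorem 1.** *Given a graph with $m$ edges embedded in the orientable surface of genus $g$, one can compute in logspace a skew-symmetric weight function $w$ with $|w|\le 2(2m)^{6g+2}$ such that $w(C)\neq0$ for every cycle $C$.*

Theorem 1 yields the results of Datta, Kulkarni, Tewari and Vinodchandran [DKTV] at full strength. For weights $W$ on undirected edges, the *circulation* of an even cycle $e_1\cdots e_{2s}$ is $\sum_i(-1)^iW(e_i)$.

**Theorem 2** [DKTV]. *Given a bipartite graph $G$ embedded in a surface of genus $g$, orientable or not, one can compute in logspace a bipartite graph $H$ with polynomially bounded weights $W$ such that every cycle of $H$ has nonzero circulation. The graph $G$ has a perfect matching if and only if $H$ does, and a perfect matching of $H$ yields one of $G$ in logspace.*

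For orientable surfaces our proof takes $H=G$. In particular, it covers the glued grids for which [DKTV] state their Main Theorem (see Section 3).

**Theorem 3** [DKTV]. *For bipartite graphs embedded in a surface of genus $g$, orientable or not, the existence and the uniqueness of a perfect matching can be decided in $\mathsf{SPL}$. A perfect matching, if one exists, can be constructed in $\mathsf{FL}^{\mathsf{SPL}}$.*

### Previous proofs

The planar case is due to Datta, Kulkarni and Roy [DKR], following Bourke, Tewari and Vinodchandran [BTV]. Tewari and Vinodchandran [TV] gave a skew-symmetric version in which the weight of a cycle is proportional to the area it encloses.

The proof in [DKTV] cuts the surface into a polygon, normalizes the polygon by the algorithm for classifying surfaces, and redraws the graph on a grid. It then treats three kinds of cycles with three kinds of weights, using $\mathbb Z_2$-homology and the planar theorem.

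The simplest earlier argument I know is that of Erickson, Fox and Lkhamsuren [EFL]. They state it as a fast perturbation scheme for shortest paths and flows, but it also gives every cycle nonzero weight. From a tree–cotree decomposition they build a $2g$-dimensional integer homology signature, which detects cycles that do not bound. A flow in the dual graph handles the other cycles by counting the faces they enclose.

Gupta, Sharma and Tewari [GST] extended the SPL bound to genus $O(\log n)$, starting from a polygonal schema and the weights of [TV]. The recent paper [CGT] also treats separating and non-separating cycles with separate weight functions. General bipartite matching is now known to be in NC [CGGRT, KS], but that proof is a rank criterion and does not construct such weights.

### What is new

The contribution is the weight function (1) below and its analysis.

| | [DKTV] | [EFL] | This paper |
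|---|---|---|---|
| Structures built | polygonal schema, normal form, grid drawing | spanning tree, dual graph, dual spanning tree, dual cycles, dual flow | a spanning tree and the walk around it |
| Topology beyond Euler's formula and facts about discs | classification of surfaces, $\mathbb Z_2$-homology | integer homology | none |
| Argument about enclosed area or faces | imported from [DKR] | needed | none |

The idea is to cut the surface along the boundary of a thickened spanning tree. The resulting disc contains no cycle, so there is no planar case to solve. We never ask whether a cycle separates the surface. The price is a larger exponent than the $2g+O(1)$ obtainable from [EFL], which does not affect Theorems 2 and 3.

Several ingredients are borrowed.

- The alternating sum that ends Lemma 5 is used in [DKTV] for cycles crossing a side of their polygon. The parity of disjoint arcs in a disc is used similarly in [GST].
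- The count in Lemma 4 is the standard bound on reduced chord diagrams. Compare the "shadows" of [AHPR] and, dually, the "schemes" of [CMS].
- Sections 3 and 4 are known deductions, included for completeness. They use the double cover of [DKTV] and the determinant method of [MVV, ARZ].

## 2. Proof of Theorem 1

We quote two standard results. For a half-edge $h$, let $\bar h$ be the other half of its edge, and let $\sigma(h)$ be the next half-edge around its vertex. The *facial walks* are the orbits of $h\mapsto\sigma(\bar h)$.

- **Euler's formula** [MT]. If a connected graph with $V$ vertices, $E\ge1$ edges and $F$ facial walks is embedded in the orientable surface of genus $g$, then $V-E+F\ge2-2g$.
- **Reingold's theorem** [R]. Undirected connectivity is decidable in logspace.

### The weights

We treat each component separately, so assume that the graph is connected. Take a spanning tree $T$ and thicken it slightly to a closed disc $D$ on the surface. Call the edges outside $T$ *chords*. Each chord crosses the circle $\partial D$ at two points, its *ends*. Number all the ends $1,2,3,\dots$ in order around $\partial D$.

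Two distinct chords *interlace* if their ends alternate around $\partial D$. Put two chords in the same *class* if they interlace exactly the same chords. Since interlacing is symmetric, whether two chords interlace depends only on their classes. Number the classes $1,\dots,k$, and let $B=2m$.

Tree edges get weight $0$. A chord of class $t$ with ends $i<j$ gets

$$
\boxed{\,w(i\to j)=(j-i)+B^{\,t+1}\,}\qquad\text{and}\qquad w(j\to i)=-w(i\to j). \tag{1}
$$

### There are few classes

**Lemma 4.** $k\le 6g+1$.

*Proof.* Ignore the class of chords that interlace nothing, if there is one. Pick one representative from each of the other $r$ classes; we may assume $r\ge1$. Because interlacing depends only on classes, each representative interlaces some representative, and no two representatives interlace the same set of representatives.

Delete all other chords and shrink $D$ to a point. This leaves one vertex with $r$ loops on the same surface, and the order of the ends is unchanged.

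A facial walk of length 1 would be a loop with consecutive ends, which interlaces no representative. A facial walk of length 2 would consist of two loops $a,b$ whose ends occur in the cyclic order $ab\cdots ba\cdots$, and such loops interlace the same representatives.

So every facial walk has length at least 3, and $F\le 2r/3$. Euler's formula gives $1-r+2r/3\ge2-2g$, that is, $r\le6g-3$. Finally, $k\le r+1$. ∎

### A parity count

Direct a cycle $C$. Along each of its chords, $C$ leaves $D$ at one end, the *tail*, and re-enters at the other, the *head*. Identifying ends with their numbers, put

$$
\ell(C)=\sum_{\text{chords of }C}(\text{head}-\text{tail}).
$$

**Lemma 5.** *If $C$ contains an even number of chords from every class, then $\ell(C)\ne0$.*

*Proof.* Mark the ends $p_1<p_2<\dots<p_{2s}$ of the chords of $C$. Here $s\ge1$, because $T$ has no cycle. The marked points cut $C$ into arcs that lie alternately inside and outside $D$. We claim that an even number of marked points lie strictly between the two endpoints of each arc.

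- *Inside arcs.* These are pairwise disjoint arcs in a disc, because $C$ is simple. So no two of them have alternating endpoints. The marked points between the endpoints of one inside arc are therefore paired up by other inside arcs.
- *Outside arcs.* Such an arc joins the ends of a chord $e$. Another chord of $C$ has one end between them if it interlaces $e$, and zero or two otherwise. The chords that interlace $e$ form a union of classes, so $C$ contains an even number of them.

Thus every arc joins a point of odd index to a point of even index. As we travel along $C$, odd and even indices alternate, and so do tails and heads. Hence all tails have indices of one parity, and all heads have indices of the other. It follows that

$$
\pm\,\ell(C)=(p_2-p_1)+(p_4-p_3)+\dots+(p_{2s}-p_{2s-1})>0. \qquad ∎
$$

### Every cycle has nonzero weight

Let $c_t$ be the number of chords of class $t$ that $C$ traverses from the smaller end to the larger, minus the number it traverses the other way. By (1),

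$$
w(C)=\ell(C)+c_1B^2+c_2B^3+\dots+c_kB^{k+1},
\qquad |\ell(C)|<B^2,\quad |c_t|<B .
$$

Suppose $w(C)=0$. Reducing modulo $B^2,B^3,\dots$ in turn gives $\ell(C)=c_1=\dots=c_k=0$. But $c_t=0$ implies that $C$ contains an even number of chords of class $t$, so this contradicts Lemma 5.

By Lemma 4, $|w|\le B+B^{6g+2}\le 2(2m)^{6g+2}$.

### The weights are computable in logspace

Put an edge in $T$ if the edges listed before it do not connect its endpoints. This is a logspace test by Reingold's theorem.

To walk around $\partial D$, step from a half-edge $h$ to $\sigma(\bar h)$ if $h$ belongs to a tree edge, and to $\sigma(h)$ otherwise. A counter numbers the ends as the walk meets them.

Interlacing is then a comparison of four numbers. Testing whether two chords are in the same class takes one loop over all chords. We number the classes in the order of their first chords. Finally, (1) is arithmetic on $O(\log m)$-bit integers. We have composed a constant number of logspace steps, so Theorem 1 is proved. ∎

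## 3. Proof of Theorem 2

**Orientable surfaces.** Take $H=G$ and compute a bipartition $(L,R)$. This is possible in logspace, since the existence of a walk of even length between two vertices is an undirected connectivity question.

With $w$ from Theorem 1, set $W(uv)=w(u\to v)$ for $u\in L$ and $v\in R$. A cycle $C$ goes alternately from $L$ to $R$ and from $R$ to $L$. Its circulation is therefore $\pm w(C)\neq0$.

**The glued grids of [DKTV].** Their Main Theorem concerns subgraphs of a square grid with no edges along its boundary. The boundary is divided into $4g$ segments of even length, which are glued in pairs to form the orientable surface of genus $g$.

The rotation system can be read off the grid and the gluing pattern. In the chessboard colouring all segment endpoints have the same colour, so the gluing respects the colouring and the graph is bipartite. The orientable case therefore applies. Applied to the whole glued grid, it gives one weight function that works for all subgraphs.

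**Non-orientable surfaces.** Let $\lambda(e)=\pm1$ be the sign of the edge $e$. Define $H$ as follows.

- Its vertices are the pairs $(v,\varepsilon)$ with $v\in V(G)$ and $\varepsilon=\pm1$.
- Each edge $e=uv$ of $G$ gives two edges, joining $(u,\varepsilon)$ to $(v,\lambda(e)\varepsilon)$ for $\varepsilon=\pm1$.
- The rotation at $(v,+1)$ is that of $v$, and the rotation at $(v,-1)$ is its reverse.

This is the standard lift of $G$ to the orientable double cover of the surface. The cover has Euler characteristic $2(2-g)$, hence genus $g-1$. The graph $H$ is bipartite and computable in logspace, so the orientable case supplies $W$.

A perfect matching of $G$ lifts to one of $H$. Conversely, a perfect matching of $H$ projects to a multiset of edges covering every vertex of $G$ exactly twice. Since $G$ is bipartite, this multiset is a disjoint union of even cycles, where a doubled edge counts as a cycle of length 2. Walk around each cycle from its first-listed edge and keep every other edge. This gives a perfect matching of $G$ in logspace. ∎

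## 4. Proof of Theorem 3

A function is in $\mathsf{GapL}$ if it is the number of accepting paths minus the number of rejecting paths of a nondeterministic logspace machine. A language is in $\mathsf{SPL}$ if its characteristic function is in $\mathsf{GapL}$. We use two standard facts.

- $\mathsf{GapL}$ is closed under logspace preprocessing, subtraction, and uniform sums and products of polynomially many terms [AO].
- Given a square matrix whose entries are $0$ or powers of $x$, with exponents in unary, and given $j$, the coefficient of $x^j$ in its determinant is a $\mathsf{GapL}$ function. This is the determinant algorithm of [MV] with a counter for the exponent, as used in [ARZ].

Let $G$ be the input, a simple bipartite graph with an embedding. The genus bound can be checked in logspace by counting facial walks.

Take $H$ and $W$ from Theorem 2. Add the same number to all weights to make them nonnegative; this changes no circulation. Let $K$ be the total weight. We may assume that the two sides of $H$ have equal size, since otherwise there is no perfect matching.

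Every spanning subgraph $H'$ of $H$ has at most one perfect matching of minimum weight. Indeed, the symmetric difference of two such matchings would contain an alternating cycle. Its circulation is nonzero, so switching along it would make one of the two matchings lighter.

Form the bipartite adjacency matrix of $H'$ with entry $x^{W(e)}$ for each edge $e$. Let $a_j$ be the coefficient of $x^j$ in its determinant. Then $a_j=0$ if no perfect matching has weight $j$, and $a_j=\pm1$ if $j$ is the minimum weight of a perfect matching. Hence, for $0\le d\le K$, the $\mathsf{GapL}$ function

$$
b_d(H')=1-\prod_{j=0}^{d}\bigl(1-a_j^2\bigr)
$$

equals $1$ if $H'$ has a perfect matching of weight at most $d$, and $0$ otherwise.

**Existence.** The required characteristic function is $\mathrm{pm}(G)=b_K(H)$.

**Uniqueness.** Each graph $G-e$ inherits an embedding in the same surface, so

$$
\mathrm{pm}(G)\prod_{v\in V(G)}\ \sum_{e\ni v}\bigl(1-\mathrm{pm}(G-e)\bigr)
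$$

is in $\mathsf{GapL}$. If $G$ has a perfect matching, the inner sum counts the edges at $v$ that lie in every perfect matching, so it is $0$ or $1$. It is $1$ for every $v$ exactly when the perfect matching is unique. The displayed function is therefore the characteristic function of uniqueness.

**Construction.** An edge $e$ lies in the minimum-weight perfect matching of $H$ if and only if $b_d(H)=1$ and $b_d(H-e)=0$ for some $d\le K$. These are $\mathsf{SPL}$ queries about $(G,e,d)$. Theorem 2 converts the resulting matching of $H$ into one of $G$. ∎
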